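# Dipolar Limit to Two-Dimensional Ising Scaling in Fe/W(110) Bilayers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical susceptibility of a bcc(110) film with an in-plane easy axis is analyzed with the dipolar interaction between its Ising moments included exactly. An inequality between the uniform and the wavevector-dependent susceptibility is proved for every temperature, thickness and dipolar strength. It shows that the film is not in the 2D Ising universality class. Isotropic critical correlations would require $\eta\ge1$ rather than $\eta=1/4$, and the exponents obey $\gamma\le\nu$ rather than $\gamma=7\nu/4$. Ising scaling cannot extend below the reduced temperature $t_D=(\chi_0d/2\xi_0)^{4/3}$, where $d$ is the thickness and $\chi_0$, $\xi_0$ are the critical amplitudes. A second inequality shows that the short-range susceptibility is recovered further from the transition. The published amplitude for Fe/W(110), with an atomic-scale estimate of $\xi_0$, gives $t_D\approx1.6\times10^{-3}$, a factor of three below the measured cutoff. The asymptotic value of $\gamma$ is not determined.

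## I. Introduction

A critical exponent is measured over a finite range of temperature, whereas a universality class describes the limit in which the transition is reached. Passing from one to the other assumes that no weak interaction takes over beyond the range of the measurement. In a ferromagnet, the dipolar interaction is always present to test this assumption.

Iron on W(110) is a standard realization of the 2D Ising model, as expected for a film with uniaxial anisotropy [1]. Back et al. [2] observed Ising scaling of its magnetization. Dunlavy and Venus [3] found $\gamma=1.75\pm0.02$ for bilayers, with power laws extending to reduced temperatures of a few times $10^{-3}$, and assigned the system to the 2D Ising class. Later experiments examined critical slowing down [4] and incomplete layers [5] within this classification. For short-range interactions the theory is now very strong. Ising universality has been proved for doubly periodic planar lattices [6], and a recent preprint extends it to weak finite-range perturbations of the square lattice [7].

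These proofs exclude dipolar forces, and Ref. [3] treats them only through the demagnetizing factor of a uniformly magnetized film. De'Bell and Geldart [8] predicted that dipolar forces give an in-plane uniaxial film a different critical behaviour (see also Ref. [9]). Their argument is an expansion about an upper critical dimension of $7/2$. It is not controlled in two dimensions and places no bound on a measured quantity. The rigorous literature deals with perpendicular magnetization [10], with dipoles in the absence of exchange [11], or with ground states [12]. To my knowledge, the classification of an in-plane film has not been settled without approximation.

This paper proves that the Ising classification fails for an easy-axis bcc(110) film with any non-zero moment, and bounds the range over which it can appear to hold. The method is the chessboard estimate of Fröhlich, Israel, Lieb and Simon [13]. That in-plane dipoles with ferromagnetic exchange admit a single direction of reflection was used in Ref. [12]. Here the estimate is applied to an applied field and to external magnetic charges together. This accommodates mirror planes that pass through atoms, and brings the measured uniform susceptibility into the bound. No new measurements or simulations are reported.

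## II. Theory

Let $t=(T-T_c)/T_c$, and let $x$ be the easy axis. In the 2D Ising class, the correlations at $T_c$ decay as $r^{-1/4}$ in every direction. Above $T_c$,

$$
\chi(q_x,0)\simeq\chi_0t^{-7/4}F(q_x\xi),\qquad \xi=\xi_0/t. \tag{1}
$$

The function $F$ is a positive superposition of Lorentzians [14]. When $\xi$ is the second-moment length, Jensen's inequality gives

$$
F(y)\ge\frac{1}{1+y^2}. \tag{2}
$$

Demagnetization is usually included by writing $1/\chi_{\rm eff}=1/\chi_{\rm int}+N$. For uniform magnetization of a wide film, $N$ is negligible. A magnetization wave, however, carries magnetic charge, and at long wavelength its demagnetizing factor is

$$
N(\mathbf q)\simeq\frac{d\,q_x^2}{2|\mathbf q|}. \tag{3}
$$

At $q_x=1/\xi$ and $q_y=0$, eq. (1) makes $N\chi$ grow as $t^{-3/4}$. This familiar power counting suggests a crossover but does not prove one. The dipolar interaction also alters $\chi_{\rm int}$, and its couplings have both signs, so the usual monotonicity inequalities for ferromagnets do not apply. What is needed is an exact statement about the full susceptibility.

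## III. Model

The $x$, $y$ and $z$ axes lie along $[1\bar10]$, $[001]$ and $[110]$. The film has $n$ layers at distinct heights $z_\alpha$. With lattice constant $a$ and $b=a/\sqrt2$, the atoms of layer $\alpha$ have in-plane positions

$$
\mathbf r_i=(lb,\ l'a/2),\qquad l+l'+\alpha\ \text{even}.
$$

Every plane $x=lb$ is a mirror plane. The film is periodic, with $L_x=2Kb$, $K\geq2$, and $L_y$ a multiple of $a$. Its area is $A=L_xL_y$.

Each atom has moment $\mu\sigma_i\hat{\mathbf x}$, with $\sigma_i=\pm1$ and $\mu\ne0$. The energy is

$$
E=-\sum_{i<j}J_{ij}\sigma_i\sigma_j+\frac{\mu_0\mu^2}{4\pi}\sum_{i<j}\sigma_i\sigma_j\sum_{\rm images}\frac{r_{ij}^2-3x_{ij}^2}{r_{ij}^5}, \tag{4}
$$

where $r_{ij}$ is the three-dimensional distance. The exchange respects the lattice translations and the mirror planes, and joins only atoms in the same or adjacent mirror planes. This includes all first- and second-neighbour couplings, with arbitrary values in each layer.

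With $m(\mathbf q)=\mu\sum_i\sigma_ie^{i\mathbf q\cdot\mathbf r_i}$, the static susceptibility in SI units is

$$
\chi(\mathbf q)=\frac{\mu_0}{k_BT\,A\,d}\,\langle|m(\mathbf q)|^2\rangle. \tag{5}
$$

The uniform susceptibility $\chi=\chi(\mathbf 0)$ is the zero-frequency limit of the quantity measured in Ref. [3].

A lattice form of eq. (3) will be needed. For $0<|q_x|b<\pi$ and $k=(q_y^2+p^2)^{1/2}$, define

$$
\Omega(p)=\frac{bk\sin^2(q_xb)}{2\sinh(kb)\,[\cosh(kb)-\cos(q_xb)]},\qquad
\Gamma_{\alpha\alpha'}=\int\frac{dp}{2\pi}\,\Omega(p)\,e^{ip(z_\alpha-z_{\alpha'})}. \tag{6}
$$

The matrix $\Gamma$ is real and positive definite. Let $\lambda$ be the minimum of $v^{T}\Gamma v$ over real vectors with $\sum_\alpha v_\alpha=1$, and set $N(\mathbf q)=d\lambda$.

The central inequality of this paper is

$$
\boxed{\ \frac1{\chi(\mathbf q)}\ \ge\ \frac{\cos^2(q_xb/2)}{\chi(0,q_y)}+N(\mathbf q)\ } \tag{7}
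$$

It holds for every $T>0$, every system size and every allowed wavevector with $0<|q_x|b<\pi$. It therefore also holds in the thermodynamic limit.

## IV. Analysis of the Susceptibility

The proof of eq. (7) begins by writing the dipolar energy in terms of magnetic charge. Spread each moment over a smooth, spherically symmetric density $f$ of unit integral. Its radius $\epsilon$ is less than $b$ and less than half of any interatomic distance. The charge density is

$$
\rho=-\mu\sum_i\sigma_i\,\partial_xf_i,
$$

where $f_i$ is centred on atom $i$. Let $C=(-\nabla^2+\zeta^2)^{-1}$ on the region that is periodic in $x,y$ and unbounded in $z$.

Non-overlapping spherical distributions interact as points when $\zeta\to0$, and the image sums are dominated by the convergent sum of $r^{-3}$ over the film. Thus $\tfrac12\mu_0(\rho,C\rho)$ tends to the dipolar term of eq. (4), plus a constant independent of the spins.

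Now add sources. Slab $l$ is the region $lb\le x\le(l+1)b$. It is given a label $c_l=(h_l,w_l)$ consisting of two real functions:

- A field $h_l(y)$, which acts with half strength on the atoms in each face of the slab. An atom in plane $l$ feels $\bar h_i=\tfrac12[h_{l-1}(y_i)+h_l(y_i)]$.
- A fixed magnetization $w_l(y,z)\hat{\mathbf x}$, smooth and rapidly decaying in $z$. These magnetizations produce the charge $s=\sum_l(w_{l-1}-w_l)\,\delta(x-lb)$.

Let $Z(c)$ be the partition function with energy

$$
-\sum_{i<j}J_{ij}\sigma_i\sigma_j+\tfrac12\mu_0\big(\rho+s,\,C(\rho+s)\big)-\mu_0\mu\sum_i\bar h_i\sigma_i .
$$

Cut the system along two opposite mirror planes, say $x=0$ and $x=L_x/2$, and fix the spins in these planes. No exchange bond crosses a cut. The exchange and field terms within the cuts are shared between the two halves.

Let $\theta$ denote the reflection $x\to-x$. Reflecting an $x$-directed magnetization without reversing it sends its charge $\rho$ to $-\theta\rho$. The total charge is therefore $\rho_+-\theta\rho_+'$. Here $\rho_+$ is the charge of the right half, and $\rho'_+$ is formed in the same way from the mirror image of the left spins and labels. Each slab keeps its own face charges. An atom in a cut contributes the half of its charge lying on each side, which is consistent because $\partial_xf$ is odd in $x$.

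The only factor of the Boltzmann weight that couples the halves is

$$
\exp\big[\mu_0(\rho_+,C\theta\rho_+')/k_BT\big]. \tag{8}
$$

After a Fourier transform in $y$ and $z$, put $\tilde k^2=k^2+\zeta^2$. For $0\le x,x'\le L_x/2$, the kernel of $C\theta$ is

$$
\frac{\cosh\tilde k(L_x/2-x-x')}{2\tilde k\sinh(\tilde kL_x/2)} .
$$

The addition formula writes the numerator as $\cosh u\cosh u'+\sinh u\sinh u'$, with $u=\tilde k(L_x/4-x)$ and $u'=\tilde k(L_x/4-x')$. This kernel is positive semidefinite, and by the Schur product theorem so is the exponential (8).

Apply the Cauchy–Schwarz inequality first to the spins of the two halves, and then to the spins in the cuts. The result is

$$
Z(c)^2\le Z(c^+)\,Z(c^-), \tag{9}
$$

where $c^\pm$ consists of the labels of one half together with their mirror image. The same holds for every pair of opposite mirror planes.

The standard argument [13] now gives

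$$
Z(c)\le\prod_{l=1}^{2K}Z(c_l,c_l,\dots,c_l)^{1/2K}. \tag{10}
$$

Indeed, the ratio of the two sides also obeys eq. (9). Maximize this ratio over the finitely many strings made from the given labels. Both reflections of a maximizer are again maximizers. Reflecting at the end of a run of equal labels doubles the run, or fills the system. Some constant string is therefore a maximizer, and its ratio is one.

For a constant string the external charges cancel, so $s=0$. Multiply all sources by a small parameter and expand eq. (10) to second order. The first-order terms vanish by spin reversal, leaving

$$
\frac{\mu_0\mu^2}{k_BT}\Big\langle\Big|\sum_i\sigma_i(H_i+\bar h_i)\Big|^2\Big\rangle
\le(\bar s,Cs)+\frac{\mu_0\mu^2}{k_BT}\,\frac1{2K}\sum_l\Big\langle\Big|\sum_i\sigma_ih_l(y_i)\Big|^2\Big\rangle. \tag{11}
$$

Here $H_i=-\int f_i\,\partial_xCs$ is the field of the external charge at atom $i$, and $\bar s$ is the complex conjugate of $s$. Complex sources are allowed, since the inequalities for their real and imaginary parts can be added.

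Choose

$$
h_l=h\,e^{iq_x(l+1/2)b+iq_yy},\qquad s=u(z)\sum_le^{iq_xlb+iq_yy}\,\delta(x-lb).
$$

This $s$ comes from $w_l=u(z)e^{iq_xlb+iq_yy}/(e^{-iq_xb}-1)$. The applied field is $\bar h_i=h\cos(q_xb/2)\,e^{i\mathbf q\cdot\mathbf r_i}$.

Since $\cos q_xb<1$, the limit $\zeta\to0$ is finite. The thermal average is then that of eq. (4), whatever the value of $\epsilon$. Letting $\epsilon\to0$ makes $H_i$ the mean of the two one-sided fields at the atom.

For each Fourier component $\hat u(p)$, the potential is proportional to $\sum_le^{iq_xlb}e^{-k|x-lb|}/2k$. Summing the geometric series, its value at $x=0$ is $P$ and its mean one-sided derivative is $iQ$, where

$$
P=\frac{\sinh kb}{2k(\cosh kb-\cos q_xb)},\qquad Q=\frac{\sin q_xb}{2(\cosh kb-\cos q_xb)} .
$$

Hence, for an atom in layer $\alpha$,

$$
H_i=-ie^{i\mathbf q\cdot\mathbf r_i}\int\frac{dp}{2\pi}\,Q\,\hat u\,e^{ipz_\alpha},\qquad
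(\bar s,Cs)=\frac Ab\int\frac{dp}{2\pi}\,P\,|\hat u|^2 .
$$

Let $v$ be the minimizer that defines $\lambda$, so that $(\Gamma v)_\alpha=\lambda$ for every $\alpha$. Put $\hat v(p)=\sum_\alpha v_\alpha e^{-ipz_\alpha}$ and take

$$
\hat u=i\,(bQ/P)\,\hat v=i\,\frac{kb\sin q_xb}{\sinh kb}\,\hat v .
$$

The corresponding $u(z)$ is smooth and rapidly decaying. Because $bQ^2/P=\Omega$, the field is $H_i=\lambda e^{i\mathbf q\cdot\mathbf r_i}$ in every layer, and $(\bar s,Cs)=A\lambda$. Equation (11) becomes

$$
d\,\chi(\mathbf q)\,[\lambda+h\cos(q_xb/2)]^2\le\lambda+d\,h^2\chi(0,q_y).
$$

The choice $h=\cos(q_xb/2)/[d\,\chi(0,q_y)]$ proves eq. (7).

It remains to check the long-wavelength form of $N$. Use units with $b=1$, and write $q=|\mathbf q|$. Constants $c_1,c_2,\dots$ below depend only on the layer heights. For small $q$ and $|p|\le1$,

$$
\Omega=\frac{q_x^2}{q^2+p^2}\,[1+O(q^2+p^2)],
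$$

while $\Omega=O(q_x^2e^{-|p|})$ for $|p|>1$. The trial vector $(1,0,\dots,0)$ then gives $\lambda\le q_x^2/2q+O(q_x^2)$.

The functions $e^{-ipz_\alpha}$ are linearly independent on $[-1,1]$, so $v^T\Gamma v\ge c_1q_x^2\|v\|^2$. The minimizer therefore has $\|v\|^2\le c_2/q$. Since $v$ is real and $\hat v(0)=1$, it follows that $|\hat v(p)|^2\ge1-c_3p^2/q$. Integrating $\Omega|\hat v|^2$ over $|p|\le\sqrt q$ gives the matching lower bound. Thus

$$
N(\mathbf q)=\frac{d\,q_x^2}{2q}\,\big[1+O(\sqrt{qb})\big], \tag{12}
$$

uniformly in direction. For a bilayer, $v=(\tfrac12,\tfrac12)$ by symmetry, and the relative error is $O(qb)$. The bound therefore has the same leading coefficient as the magnetostatic formula (3).

## V. Results for Films of Any Thickness

Three results can now be given. Write $G_{ij}=\langle\sigma_i\sigma_j\rangle$.

**Result 1.** *Take any temperature and any limit of the periodic states as $L_x,L_y\to\infty$. If $G_{ij}=r_{ij}^{-\eta+o(1)}$ as $r_{ij}\to\infty$, uniformly in direction and with $\eta>0$, then $\eta\ge1$. In particular, the Ising decay $r^{-1/4}$ never occurs.*

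To prove this, choose a non-negative Schwartz function $\phi$ of unit integral whose Fourier transform is supported in the unit disc. Define the block magnetization

$$
B_R(\mathbf r)=R^{-2}\sum_i\sigma_i\,\phi\big((\mathbf r_i-\mathbf r)/R\big).
$$

Periodize $\phi$ in the finite system. For large $R$, the modes $m(\mathbf q)$ with $q\le1/R$ are uncorrelated by translation invariance. Equations (7) and (12) give $\chi(\mathbf q)\le4q/(d\,q_x^2)$ for those with $q_x\neq0$.

The difference of two blocks separated by $\ell$ along $x$ multiplies each mode by $1-e^{-iq_x\ell}$. This factor vanishes at $q_x=0$ and has modulus at most $|q_x|\ell$. Taking the thermodynamic limit by dominated convergence,

$$
\big\langle[B_R(\mathbf 0)-B_R(\ell\hat{\mathbf x})]^2\big\rangle
\le\frac{4k_BT\,\ell^2}{\mu_0\mu^2}\int\frac{d^2q}{(2\pi)^2}\,q\,|\hat\phi(R\mathbf q)|^2
={\rm const}\times\frac{k_BT}{\mu_0\mu^2}\,\frac{\ell^2}{R^3}. \tag{13}
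$$

Suppose that $0<\eta<1$. Fix $\delta>0$, and let $\ell$ be the multiple of $2b$ nearest to $R^{1+\delta}$. The weights in $B_R$ are non-negative, and pairs of atoms at bounded distance contribute only $O(R^{-2})$. Hence each block has $\langle B_R^2\rangle\ge R^{-\eta-o(1)}$.

The weight of a block beyond distance $\ell/4$ from its centre falls faster than any power of $R$. The correlation between the two blocks is therefore at most $R^{-(1+\delta)\eta+o(1)}$, which is negligible in comparison. Equation (13) now gives $R^{-\eta-o(1)}\le{\rm const}\times R^{2\delta-1}$. This is false once $2\delta<1-\eta$, and the result follows.

Equation (13) also shows what replaces isotropy. Blocks whose variance is of order $R^{-1/4}$ must stay correlated along the easy axis over a distance of order at least $R^{11/8}$.

**Result 2.** *Suppose that, in the thermodynamic limit, $\chi$ is finite for $t>0$ and diverges as $t\to0$. Let $1/\xi_{1/2}$ be the infimum of the $q_x>0$ for which $\chi(q_x,0)\le\chi/2$. Then*

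$$
\xi_{1/2}\ge\tfrac12\chi d\,[1-o(1)]. \tag{14}
$$

*If $\chi\sim t^{-\gamma}$ and $\xi_{1/2}\sim t^{-\nu}$, then $\gamma\le\nu$.*

At $q_y=0$, eqs. (7) and (12) give

$$
\frac{\chi(q_x,0)}{\chi}\le\frac{1+o(1)}{1+\chi d\,|q_x|/2}\qquad(q_xb\to0). \tag{15}
$$

For any fixed $\delta>0$, the right side is eventually below $1/2$ at $q_x=2(1+\delta)/\chi d$. This proves eq. (14).

The Ising form (1) has $\xi_{1/2}\le\xi_0/t$, by eq. (2). To leading order in $b/\xi$, it can therefore hold only for

$$
t\ \ge\ t_D=\Big(\frac{\chi_0d}{2\xi_0}\Big)^{4/3}. \tag{16}
$$

This limit is intrinsic. It cannot be lowered by using a larger crystal, a weaker field or a lower frequency.

The departure also begins above $t_D$. If the uniform susceptibility follows the Ising law, put $\Lambda=\chi d/2\xi=(t_D/t)^{3/4}$. Comparing eqs. (2) and (15) at $q_x\xi=\Lambda/2$ shows that the true response falls below eq. (1) by a fraction of at least

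$$
\frac{\Lambda^2}{4+2\Lambda^2}, \tag{17}
$$

to the same order.

**Result 3.** *Let $J_{ij}\ge0$, and let $G^0$ and $\chi^0$ refer to exchange alone at the same temperature. Define*

$$
X=\max_i\sum_jG^0_{ij},\qquad \kappa=\frac{\mu_0\mu^2}{2\pi k_BT}\max_i\sum_{j\ne i}r_{ij}^{-3},
$$

*with the last sum taken over the infinite film. If $\kappa X\le1/5$, then*

$$
\max_i\sum_j|G_{ij}-G^0_{ij}|\le5\kappa X^2,\qquad
|\chi(\mathbf q)-\chi^0(\mathbf q)|\le5n\kappa X\,\chi^0(\mathbf 0). \tag{18}
$$

The proof uses the backbone expansion [15], applied here to couplings of both signs. Treat the exchange and dipolar terms as separate bonds $e$, and let $\tau_e$ be the hyperbolic tangent of the coupling divided by $k_BT$. The dipolar bonds at any atom have $\sum|\tau_e|\le\kappa$.

A superscript $+$ denotes the model in which every $\tau_e$ is replaced by $|\tau_e|$. Ginibre's inequality [16] states that if the couplings of one Ising model are bounded in absolute value by those of a ferromagnet, then so are its correlations.

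For a set of bonds $S$, let $Y(S)=\sum\prod_{e\in\mathcal F}\tau_e$, summed over subsets $\mathcal F\subset S$ with even degree at every atom. This is positive, being proportional to a partition function. For $e=uv\in S$,

$$
Y(S)/Y(S\setminus e)=1+\tau_e\langle\sigma_u\sigma_v\rangle_{S\setminus e}. \tag{19}
$$

If $\mathcal E$ is the set of all bonds, $G_{ij}Y(\mathcal E)$ is the corresponding sum over subsets with odd degree exactly at $i$ and $j$.

Order the bonds at each atom with the dipolar bonds first. Given such a subset $\mathcal F$, start at $i$, inspect the uninspected bonds in order, and cross the first one that belongs to $\mathcal F$. Repeat until $j$ is first reached; parity ensures that a step is always available. The resulting walk $\omega$ determines the inspected set $\bar\omega$, and has total weight

$$
\Phi(\omega)=\frac{Y(\mathcal E\setminus\bar\omega)}{Y(\mathcal E)}\prod_{e\in\omega}\tau_e .
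$$

Let $U_{ij}$ be the sum of these weights over walks that use only exchange bonds, with $U_{ii}=1$. Remove the bonds of $\bar\omega$ one at a time, using eq. (19) and Ginibre's inequality. Each such walk is found to have $\Phi\ge\Phi^+\ge0$ and $\Phi^0\ge\Phi^+$. Therefore

$$
0\le U^+\le U,\qquad U^+\le G^0 . \tag{20}
$$

Every other walk has a first dipolar step $e=uv$. Because dipolar bonds are inspected first, this step occurs on the first visit to $u$. The preceding part is thus one of the walks counted in $U_{iu}$.

Inspecting the dipolar bonds at $u$ increases the ratio of the $Y$'s by a factor of at most $1/(1-\kappa)$, by eq. (19). The remaining bonds contribute a correlation between $v$ and $j$, whose modulus is at most $G^+_{vj}$. Consequently

$$
|G_{ij}-U_{ij}|\le D_{ij}\equiv\frac1{1-\kappa}\sum_{u}\ \sum_{{\rm dipolar}\ e=uv}U_{iu}\,|\tau_e|\,G^+_{vj}. \tag{21}
$$

The same bound holds in the $+$ model, with $D^+$ formed from $U^+$.

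Let $\|\cdot\|$ be the largest absolute row sum, and put $\kappa'=\kappa/(1-\kappa)$. Since $X\ge1$, one has $\kappa'\le5\kappa/4$ and $\kappa'X\le1/4$. All the norms are finite in a finite system.

Equations (20) and (21) give $\|G^+\|\le X+\kappa'X\|G^+\|$. Hence $\|G^+\|\le4X/3$ and $\kappa'\|G^+\|\le1/3$. Next, $U\le G^++D$ gives $\|U\|\le\|G^+\|+\|U\|/3$, so that $\|U\|\le2X$. Finally, entry by entry,

$$
G^+-D^+-D\le G\le G^+,\qquad G^+-D^+\le G^0\le G^+ .
$$

It follows that

$$
\|G-G^0\|\le\|D\|+\|D^+\|\le3X\kappa'\|G^+\|\le5\kappa X^2 .
$$

The second part of eq. (18) follows from eq. (5), because at least one of the $n$ layers has row sum $X$. This completes the proof.

For the nearest-neighbour monolayer, the exchange bonds form a square lattice and $X\simeq0.9626\,t^{-7/4}$ [14], with $t$ measured from the Onsager temperature. As $\kappa\to0$, the dipolar film therefore follows the $7/4$ law with vanishing relative error throughout $\kappa^{4/7}\ll t\ll1$. Since $\chi_0\propto\kappa$, the limit (16) scales as $\kappa^{4/3}$. Ising behaviour is thus an intermediate regime that widens as the dipolar coupling is reduced. For iron, $\kappa$ is of order $10^{-2}$, and Result 3 does not reach the fitted temperature range.

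The limit (16) can be compared with the curve analyzed in detail in Ref. [3]. That curve has $\chi_0=7.3\times10^{-3}$, taken here as a volume susceptibility, and a cutoff $t_x=4.7\times10^{-3}$. The bilayer thickness is about $0.40$ nm. The amplitude $\xi_0$ was not measured. As an estimate I use the exact monolayer value along the easy axis, $0.567a=0.18$ nm. These inputs give

$$
t_D\approx1.6\times10^{-3},
$$

or about $0.7$ K above $T_c$. If instead $\xi_0=1$ nm, then $t_D\approx1.7\times10^{-4}$.

With the first estimate, $\Lambda=0.45$ at the measured cutoff, and eq. (17) already requires a departure of nearly 5% from the Ising line shape. The Ising correlation length at $t_D$ would be about 400 nearest-neighbour distances. This is close to the length of roughly 500 spacings at which saturation was reported in Ref. [4] and attributed to finite size. These comparisons do not establish that either observed cutoff is dipolar. They indicate that the existing measurements come close to the intrinsic limit.

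Three possibilities for recovering the Ising classification can be considered. The first is a special choice of exchange constants. This is excluded within the model, since $N(\mathbf q)$ does not depend on them.

The second is that the moments are vectors with finite anisotropy. Section IV uses the Ising condition only to make the self-energy of each atom constant. For classical unit vectors with easy-axis component $\sigma_i$, that self-energy can be cancelled by an on-site term. Results 1 and 2 therefore also hold with Heisenberg exchange of the same range and any even on-site anisotropy. The long-range dipolar couplings of the hard-axis components are not covered by the proof, and neither is structural disorder.

The third is that the correlations become anisotropic while $\gamma$ and the magnetization exponent $\beta$ keep their Ising values. I can exclude this only under the following scaling hypotheses, which are not proved here:

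- $\chi(\mathbf q)$ is of order $t^{-\gamma}$ at $q_x\sim t^{\nu_x}$, $q_y\sim t^{\nu_y}$, with $\nu_x,\nu_y>0$.
- Hyperscaling holds, so that $\nu_x+\nu_y=2\beta+\gamma$.
- The anomalous dimension across the easy axis is non-negative, so that $\gamma\le2\nu_y$.

Equation (7) then gives $\gamma\le2\nu_x-\min(\nu_x,\nu_y)$. If $\nu_y\le\nu_x$, this implies

$$
\gamma\le2(2\beta+\gamma)-3\nu_y\le4\beta+\gamma/2 .
$$

If $\nu_y>\nu_x$, it implies $\gamma\le\nu_x<\beta+\gamma/2$. In both cases $\gamma\le8\beta$, whereas the Ising values have $\gamma=14\beta$.

## VI. Conclusion

An easy-axis bcc(110) film with dipolar interactions obeys the demagnetization inequality (7) at all temperatures. As a result it cannot have 2D Ising critical correlations, whatever its thickness and however weak its moments. It also cannot have both $\gamma=7/4$ and $\nu=1$. Within this model, the value $1.75\pm0.02$ measured on Fe/W(110) bilayers cannot signal an asymptotic Ising critical point, and Ising scaling must end at or above $t_D=(\chi_0d/2\xi_0)^{4/3}$. The asymptotic value of $\gamma$ and the order of the transition remain open. A measurement of $\xi_0$, together with the amplitude $\chi_0$ already known, would fix $t_D$ with no adjustable parameter.
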